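\documentclass[pra,aps,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\def\tr{\mathop{\rm Tr}\nolimits}
\newcommand{\tn}[1]{\left\lVert #1\right\rVert_{tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}

\begin{document}

\title{Entanglement criterion via Lorentz singular values of general symmetric informationally complete measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed-form entanglement criteria for multipartite systems of arbitrary dimensions. They replace the trace norm of a general symmetric informationally complete (GSIC) correlation matrix by a combination of its Lorentz singular values, and they are strictly stronger than the corresponding trace-norm, bordered and enhanced realignment criteria. For two parties, no criterion derived from the index of coincidence can be stronger. The same quantity bounds the convex-roof extended negativity from below, and the bound is exact for all pure states and all two-qubit states. Our examples include bound entangled states, and $N$-qubit states that the projective tensor norm criterion misses for every choice of weights.
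\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

Deciding whether a mixed state is entangled is hard in general, so one relies on necessary conditions for separability that are easy to evaluate. Standard ones are the positive partial transposition (PPT) criterion \cite{PPT}, the realignment criterion \cite{CCNR} and the covariance matrix criterion \cite{CMC}. Conditions written in terms of the outcome probabilities of fixed local measurements have the further merit that they apply directly to measured data.

Symmetric informationally complete (SIC) measurements and their general versions (GSIC) \cite{GK} give many such conditions. The trace norm of the matrix of joint probabilities was used for bipartite systems in \cite{JWS,LML}, and later for wider classes of measurements \cite{Siu}. Li and Chen \cite{LC} proposed a multipartite version with block-diagonal correlation matrices. Other multipartite criteria use unfoldings of a weighted correlation tensor \cite{HJ,SSC} or its projective tensor norm \cite{SSC,JLN}. The matrices have also been enlarged by borders with free parameters \cite{SS}, most recently of arbitrary rank \cite{XCF1,XCF2}. The best bipartite result in this line that we know is the enhanced realignment criterion \cite{ZZZG}. It is equivalent to the whole weighted family \cite{SSC2}, and Wang, Ma, Zhang and Chen \cite{WMZC} recently derived from it a measurable lower bound of concurrence. All these criteria rest on one fact about a local probability vector, namely the upper bound on its index of coincidence. We ask for the strongest criterion that follows from this fact.

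In this paper, we find that criterion for two parties and extend it to $N$ parties. First, we read the bound on the index of coincidence as a light cone, and define $\Delta=s_1+s_2+\cdots-s_0$ from the Lorentz singular values $s_\mu$ of the correlation matrix. Second, we express $\Delta$ as a supremum over embeddings into a common Minkowski space. The trace-norm and enhanced realignment criteria correspond to particular embeddings, so their violation never exceeds $\Delta$. Third, we prove that $\Delta$ gives lower bounds of negativity, concurrence and genuine tripartite entanglement, which improve those of \cite{XCF1,XCF2,WMZC}. We also correct the constant in the tripartite criterion of \cite{LC}.

Lorentz singular values are a familiar tool for two qubits, where Lorentz transformations are local filters \cite{VDD,LMO,AK}. For abstract Lorentz cones of any dimension, the normal form and the description of separable elements are due to Hildebrand \cite{Hil}. Positive maps that factor through Lorentz cones are studied in \cite{AMH}. We borrow these ideas. Our contribution is the resulting criterion for qudits and for many parties, its comparison with the earlier criteria, and the entanglement bounds. Beyond qubits, Lorentz transformations do not preserve the set of states, so the two-qubit filtering argument is not available.

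Sec. \ref{preli} recalls GSIC measurements and the known criteria. Sec. \ref{result} contains the criteria, Theorems \ref{Tbi} and \ref{TN}, and the lower bounds, Theorem \ref{Tmeasure}. Sec. \ref{example} works out three examples, and Sec. \ref{conclu} concludes.

\section{PRELIMINARIES}
\label{preli}

A POVM $\{M_k\}_{k=1}^{d^2}$ on $\mathbb{C}^d$, $d\ge2$, is a GSIC-POVM with parameter $a\in(1/d^3,1/d^2]$ if
\begin{equation}
\tr M_k^2=a,\qquad \tr(M_kM_l)=\frac{1-da}{d(d^2-1)}\quad(k\ne l).
\end{equation}
Such POVMs exist for every $d$ \cite{GK}, and $a=1/d^2$ is the SIC case. For a Hermitian operator $A$, put $p(A)=(\tr M_kA)_k\in\mathbb{R}^{d^2}$. The entries of $p(A)$ sum to $\tr A$, and \cite{Ras}
\begin{equation}\label{ic}
p(A)\cdot p(B)=\kappa\tr(AB)+(c-\kappa)\tr A\tr B,\qquad
\kappa=\frac{ad^3-1}{d(d^2-1)},\quad c=\frac{ad^2+1}{d(d+1)}.
\end{equation}
In particular $A\mapsto p(A)$ is a linear bijection. The index of coincidence $|p(\rho)|^2$ of a state is at most $c$, with equality for pure states. So $p(\rho)$ lies in the ball
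\begin{equation}
\mathcal{B}=\Big\{p:\ \sum_kp_k=1,\ |p|^2\le c\Big\}=\{p(A):\ \tr A=1,\ \tr A^2\le1\}.
\end{equation}
Every conical 2-design \cite{GA}, such as a complete set of mutually unbiased measurements, satisfies an identity of the form (\ref{ic}) and leads to the same set of operators $A$.

For a bipartite state $\rho$, let $G_{ij}=\langle M^A_i\otimes M^B_j\rangle$ be the correlation matrix and $g_A,g_B$ its marginals. The concurrence $C(\rho)$ is the convex roof of $\sqrt{2(1-\tr\rho_A^2)}$. We write $d_{\min}=\min\{d_A,d_B\}$.

\begin{lemma}\label{Lold1}
\cite{JWS,LML} If $\rho$ is separable, then $\tn{G}\le\sqrt{c_Ac_B}$.
\end{lemma}

\begin{lemma}\label{Lold2}
\cite{ZZZG,WMZC} Every bipartite state satisfies
\begin{equation}\label{Erho}
E(\rho):=\frac{\tn{G-g_Ag_B^T}}{\sqrt{\kappa_A\kappa_B}}-\sqrt{(1-\tr\rho_A^2)(1-\tr\rho_B^2)}\le\sqrt{\frac{d_{\min}(d_{\min}-1)}{2}}\;C(\rho).
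\end{equation}
In particular, $E(\rho)\le0$ for separable states.
\end{lemma}

For three parties, Li and Chen \cite{LC} use the block-diagonal matrix
\begin{equation}\label{block}
\mathcal{G}^{\underline{A}BC}=\bigoplus_iG_i,\qquad [G_i]_{jk}=\langle M_i^A\otimes M_j^B\otimes M_k^C\rangle,
\end{equation}
and state the bound $\sqrt{c_Ac_Bc_C}$ for its trace norm on fully separable states. This constant is too small. A pure product state with local distributions $p,p',p''$ has
\begin{equation}
\tn{\mathcal{G}^{\underline{A}BC}}=\Big(\sum_ip_i\Big)|p'||p''|=\sqrt{c_Bc_C},
\end{equation}
while $c_A\le1/3$. With the renormalized SIC-POVMs of \cite{LC}, the state $|000\rangle$ gives $\sqrt3$ against the stated bound $1$. By convexity the sharp bound is $\sqrt{c_Bc_C}$, and we compare our results with this corrected criterion.

\section{ENTANGLEMENT CRITERION}
\label{result}

We first define $\Delta$ for real matrices and prove its properties. We then apply it to two, three and $N$ parties, and finally to entanglement measures.

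\subsection{Lorentz singular values}

Let $\mathbb{M}_n$ be $\mathbb{R}^{1+n}$ with basis $e_0,\ldots,e_n$ and the form $[x,y]=x^T\eta y$, where $\eta={\rm diag}(1,-1,\ldots,-1)$. We write $x=(x_0,\bar x)$. The cone $K_n=\{x:x_0\ge|\bar x|\}$ is self-dual, and $[x,y]\ge0$ for $x,y\in K_n$. An \emph{embedding} is a linear map $U:\mathbb{M}_n\to\mathbb{M}_k$ with $U^T\eta U=\eta$ and $Ue_0\in K_k$. It sends $K_n$ into $K_k$. For $k=n$ we call it a Lorentz transformation.

A real $(1+m)\times(1+n)$ matrix $R$ is \emph{cone-positive} if $x^TRy\ge0$ for all $x\in K_m$ and $y\in K_n$, or equivalently if $RK_n\subset K_m$. It is \emph{strictly} cone-positive if $x^TRy>0$ for all nonzero such $x,y$. If $R$ is cone-positive, then $R_\epsilon=R+\epsilon e_0e_0^T$ is strictly cone-positive for $\epsilon>0$. We include the short proof of the known normal form.

\begin{lemma}\label{Lnormal}
\cite{LMO,Hil} A strictly cone-positive $R$ equals $\Lambda D\Lambda'^T$, where $\Lambda,\Lambda'$ are Lorentz transformations and $D$ is rectangular diagonal with entries $s_0>s_1\ge s_2\ge\cdots\ge0$.
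\end{lemma}

\begin{proof}
By compactness, $x^TRy\ge\delta x_0y_0$ on $K_m\times K_n$ for some $\delta>0$. Hence $x^TRy$ attains a minimum on the subset where $[x,x]=[y,y]=1$. After Lorentz transformations, the minimum is at $x=e_0$, $y=e_0$. Stationarity gives $R_{i0}=R_{0j}=0$ for $i,j\ge1$, and a singular value decomposition diagonalizes the remaining block. Taking $x=e_0+e_1$ and $y=e_0-e_1$ shows $s_0>s_1$.
\end{proof}

In this case $R\eta R^T\eta=\Lambda(D\eta D^T\eta)\Lambda^{-1}$ has the eigenvalues $s_\mu^2$, padded with zeros if $m>n$. By continuity, its eigenvalues are real and nonnegative for every cone-positive $R$.

\begin{definition}
For cone-positive $R$, let $s_0\ge s_1\ge\cdots\ge s_m\ge0$ be the square roots of the eigenvalues of $R\eta R^T\eta$, and put
\begin{equation}
\Delta(R)=s_1+\cdots+s_m-s_0.
\end{equation}
If $R$ is not cone-positive, put $\Delta(R)=+\infty$.
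\end{definition}

The function $\Delta$ is continuous on the cone-positive matrices. The next lemma is our main tool. For Lorentz transformations of $\mathbb{M}_3$, a formula of this kind appears in \cite{VDD}. We allow embeddings into larger spaces, because the enhanced realignment criterion comes from such an embedding.

\begin{lemma}\label{Lvar}
For cone-positive $R$,
\begin{equation}\label{var}
\Delta(R)=\sup_{U,V}\big\{-\tr(\eta\,URV^T)\big\},
\end{equation}
where $U:\mathbb{M}_m\to\mathbb{M}_k$ and $V:\mathbb{M}_n\to\mathbb{M}_k$ are embeddings and $k\ge1$ is arbitrary.
\end{lemma}

\begin{proof}
Denote the supremum by $\Phi(R)$. Note that $\tr(\eta\,Uxy^TV^T)=[Ux,Vy]$.

Suppose first that $R=\Lambda D\Lambda'^T$ is strictly cone-positive. The maps $\Lambda^{-1}$ and $\Lambda'^{-1}$, padded with zero rows, show $\Phi(R)\ge\Delta(R)$. For the converse, fix $U,V$ and put $u_\mu=U\Lambda e_\mu$ and $v_\mu=V\Lambda'e_\mu$. Then
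\[
-\tr(\eta\,URV^T)=-\sum_\mu s_\mu[u_\mu,v_\mu].
\]
The vectors $u_0,v_0$ are unit vectors in $K_k$, so $\gamma=[u_0,v_0]\ge1$. Write $v_0=\gamma u_0+\sqrt{\gamma^2-1}\,f$ with $[f,u_0]=0$ and $[f,f]=-1$, and put $f'=\sqrt{\gamma^2-1}\,u_0+\gamma f$. Then $[f',v_0]=0$, $[f',f']=-1$ and $[f,f']=-\gamma$. For $i\ge1$ we have
\[
u_i=\alpha_if+\xi_i,\qquad v_i=\beta_if'+\zeta_i,
\]
where $\xi_i,\zeta_i$ lie in the orthogonal complement of ${\rm span}\{u_0,f\}={\rm span}\{v_0,f'\}$. There $-[\cdot,\cdot]$ is a Euclidean product, and $\alpha_i^2+|\xi_i|^2=\beta_i^2+|\zeta_i|^2=1$. The Cauchy--Schwarz inequality gives
\[
-[u_i,v_i]=\gamma\alpha_i\beta_i+\xi_i\cdot\zeta_i\le1+(\gamma-1)\alpha_i\beta_i .
\]
Bessel's inequality in the Euclidean spaces $u_0^\perp$ and $v_0^\perp$ gives $\sum\alpha_i^2\le1$ and $\sum\beta_i^2\le1$. Since $0\le s_i\le s_0$, it follows that $\sum_{i\ge1}s_i\alpha_i\beta_i\le s_0$. Therefore
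\[
-\sum_\mu s_\mu[u_\mu,v_\mu]\le-\gamma s_0+\sum_{i\ge1}s_i+(\gamma-1)s_0=\Delta(R).
\]

For general $R$, apply this to $R_\epsilon$ with $U,V$ fixed and let $\epsilon\to0$. We get $\Phi(R)\le\Delta(R)$. Since $[Ue_0,Ve_0]>0$, we also have $\Delta(R_\epsilon)=\Phi(R_\epsilon)\le\Phi(R)$, and the limit gives $\Delta(R)\le\Phi(R)$.
\end{proof}

\begin{lemma}\label{Lprop}
On cone-positive matrices, $\Delta$ has the following properties.

(i) It is positively homogeneous and convex.

(ii) $\Delta(URV^T)=\Delta(R)$ for all embeddings $U,V$, whose target spaces may differ.

(iii) If $R=R'\oplus T$ and the block $R'$ contains the entry $R_{00}$, then $\Delta(R)=\Delta(R')+\tn{T}$.

(iv) $\Delta(R)\le0$ if and only if $R$ is a finite sum of matrices $xy^T$ with $x\in K_m$ and $y\in K_n$ (cf. \cite{Hil}).

(v) If $R=\begin{pmatrix}1&\vb^T\\ \va&T\end{pmatrix}$, then $|\va|,|\vb|\le1$ and
\begin{equation}\label{chain}
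\tn{T}-1\ \le\ E(R):=\tn{T-\va\vb^T}-\sqrt{(1-|\va|^2)(1-|\vb|^2)}\ \le\ \Delta(R).
\end{equation}
\end{lemma}

\begin{proof}
(i) By (\ref{var}), $\Delta$ is a supremum of linear functions.

(ii) By self-duality, $U^T$ and $V^T$ map cones into cones, so $\tilde R=URV^T$ is cone-positive. The matrix $\tilde R\eta\tilde R^T\eta=U(R\eta R^TU^T\eta)$ has the same nonzero eigenvalues as $R\eta R^TU^T\eta U=R\eta R^T\eta$.

(iii) By continuity we may assume that $R$, and hence $R'$, is strictly cone-positive. The normal form of $R'$ and the singular value decomposition of $T$ together diagonalize $R$. As in Lemma \ref{Lnormal}, the $(0,0)$ entry is the largest one.

(iv) A sum of such matrices has $\Delta\le0$ by (\ref{var}), since $[Ux,Vy]\ge0$. Conversely, let $\Delta(R)\le0$. Then $\Delta(R_\epsilon)\le0$, and the normal form of $R_\epsilon$ is
\[
D=-\Delta(R_\epsilon)\,e_0e_0^T+\sum_{i\ge1}\sum_{\pm}\frac{s_i}{2}(e_0\pm e_i)(e_0\pm e_i)^T .
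\]
So $R_\epsilon$ is a sum of the required kind. These sums form the cone over a compact convex subset of $\{R_{00}=1\}$. This cone is closed, so it contains $R$.

(v) The vectors $Re_0$ and $R^Te_0$ lie in the cones, so $|\va|,|\vb|\le1$. The first inequality follows from the triangle inequality and $|\va||\vb|+\sqrt{(1-|\va|^2)(1-|\vb|^2)}\le1$.

For the second, choose Euclidean isometries $O_1,O_2$ into a common $\mathbb{R}^l$ such that $\tr[O_1(T-\va\vb^T)O_2^T]=\tn{T-\va\vb^T}$. On $\mathbb{M}_{l+1}$ use coordinates $(x_+,x_-,x_\perp)$ with $x_\pm=(x_0\pm x_1)/\sqrt2$, so that $[x,y]=x_+y_-+x_-y_+-x_\perp\cdot y_\perp$. For $\theta>0$ define
\begin{eqnarray*}
Ux&=&\Big(\theta x_0,\ \frac{(1+|\va|^2)x_0-2\va\cdot\bar x}{2\theta},\ O_1(\bar x-x_0\va)\Big),\\
Vy&=&\Big(y_0,\ \frac{(1+|\vb|^2)y_0-2\vb\cdot\bar y}{2},\ O_2(\bar y-y_0\vb)\Big).
\end{eqnarray*}
Expanding gives $[Ux,Ux]=x_0^2-|\bar x|^2$, and $(Ue_0)_\pm>0$. The same holds for $V$, so both maps are embeddings. They yield
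\[
-\tr(\eta\,URV^T)=\tn{T-\va\vb^T}-\frac{\theta(1-|\vb|^2)}{2}-\frac{1-|\va|^2}{2\theta},
\]
whose supremum over $\theta$ is $E(R)$.
\end{proof}

Inequality (\ref{chain}) also covers bordered matrices. The most general ones \cite{XCF1,XCF2} contain real matrices $P,Q$ and vectors $\mu,\nu$ with $\nu^T\mu=1$. With $\mathcal{F}(A,B)=\tn{A^{1/2}B^{1/2}}$, the violation of their criterion satisfies
\begin{equation}\label{border}
\tn{\begin{pmatrix}PQ^T&P\mu\vb^T\\ \va\nu^TQ^T&T\end{pmatrix}}-\mathcal{F}(P^TP+\nu\nu^T,\,Q^TQ+\mu\mu^T)\le E(R).
\end{equation}
Indeed, replacing $T$ by $\va\vb^T$ changes the trace norm by at most $\tn{T-\va\vb^T}$. The new matrix is $\binom{P}{\va\nu^T}\binom{Q}{\vb\mu^T}^T$, with trace norm $\mathcal{F}(P^TP+|\va|^2\nu\nu^T,Q^TQ+|\vb|^2\mu\mu^T)$. The fidelity $\mathcal{F}$ is jointly concave and homogeneous, hence superadditive. Moreover $\mathcal{F}((1-|\va|^2)\nu\nu^T,(1-|\vb|^2)\mu\mu^T)$ is the square root in $E(R)$. This proves (\ref{border}).

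\subsection{Entanglement criterion for bipartite and tripartite systems}

On the Hermitian operators of $\mathbb{C}^d$ define
\begin{equation}\label{mink}
[A,B]=\tr A\tr B-\tr(AB)=p(A)^Th\,p(B),\qquad h=\frac{cJ-\mathbb{I}}{\kappa},
\end{equation}
where $J$ is the all-ones matrix and the second equality is (\ref{ic}). Let $\{F_i\}$ be an orthonormal basis of the traceless Hermitian operators, and put $r(A)=(\tr AF_i)_i$. The coordinates $A\mapsto(\sqrt{1-1/d}\,\tr A,\ r(A))$ identify the Hermitian operators with $\mathbb{M}_{d^2-1}$. The cone becomes $\{A:\tr A\ge\sqrt{\tr A^2}\}$. It is the cone over $\mathcal{B}$ and contains all positive operators.

In these coordinates, a bipartite operator $\rho$ is a matrix $R(\rho)$, and we write $\Delta(\rho)=\Delta(R(\rho))$. By self-duality, every $x$ in the cone defines a functional that is nonnegative on positive operators, so it has the form $\tr(W_x\,\cdot)$ with $W_x\ge0$. For $\rho\ge0$ we get $x^TR(\rho)y=\tr[\rho(W_x\otimes W_y)]\ge0$. Thus $R(\rho)$ is always cone-positive.

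If $\rho=\sum L_{kl}A_k\otimes B_l$, the nonzero $s_\mu^2$ are the nonzero eigenvalues of
\begin{equation}\label{gram}
L\,\Gamma_BL^T\Gamma_A,\qquad(\Gamma_A)_{kl}=[A_k,A_l],\quad(\Gamma_B)_{kl}=[B_k,B_l].
\end{equation}
This follows by a cyclic permutation of factors, as in Lemma \ref{Lprop}(ii). For the bases dual to the GSIC-POVMs we have $L=G$ and $\Gamma=h$. We arrive at the first main result.

\begin{theorem}\label{Tbi}
Let $\rho$ be a bipartite state with GSIC correlation matrix $G$. Then $\Delta(\rho)=\sum_{i\ge1}s_i-s_0$, where $s_0\ge s_1\ge\cdots$ are the square roots of the eigenvalues of
\begin{equation}
\frac{1}{\kappa_A\kappa_B}\,G\,(c_BJ-\mathbb{I})\,G^T(c_AJ-\mathbb{I}).
\end{equation}

(i) If $\rho$ is separable, then $\Delta(\rho)\le0$.

(ii) $\Delta(\rho)\le0$ if and only if $G$ is a convex combination of matrices $pp'^T$ with $p\in\mathcal{B}_A$ and $p'\in\mathcal{B}_B$.

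(iii) For every state,
\begin{equation}\label{bichain}
\frac{\tn{G}-\sqrt{c_Ac_B}}{\sqrt{\kappa_A\kappa_B}}\le E(\rho)\le\Delta(\rho).
\end{equation}
\end{theorem}

\begin{proof}
Part (ii) is Lemma \ref{Lprop}(iv), since the two cones are the cones over $\mathcal{B}_A$ and $\mathcal{B}_B$ and the entries of $G$ sum to one. Part (i) follows from (ii).

For (iii), Eq. (\ref{ic}) shows that $A\mapsto\sqrt{c/\kappa}\,(\tr A,\ p(A)/\sqrt c)$ is an embedding. Let $R$ have the blocks $\va=g_A/\sqrt{c_A}$, $\vb=g_B/\sqrt{c_B}$ and $T=G/\sqrt{c_Ac_B}$, and put $\lambda=\sqrt{\kappa_A\kappa_B/(c_Ac_B)}$. Lemma \ref{Lprop}(i) and (ii) give $\Delta(R)=\lambda\Delta(\rho)$. Since $1-|\va|^2=\kappa_A(1-\tr\rho_A^2)/c_A$, and likewise for $\vb$, we also have $E(R)=\lambda E(\rho)$. Dividing (\ref{chain}) by $\lambda$ gives (\ref{bichain}).
\end{proof}

Part (ii) says that the criterion is optimal. Take any condition on $G$, linear or not, whose proof uses only that the local probability vectors are normalized and obey the bound on the index of coincidence. It holds on the whole convex hull in (ii), so it cannot detect a state with $\Delta(\rho)\le0$. The value $\Delta(\rho)$ does not depend on the measurements, and the same conclusion holds for all conical 2-designs.

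Next we return to the block matrix (\ref{block}). The block $G_i$ is the correlation matrix of the unnormalized conditional state $\rho_i=\tr_A[(M_i^A\otimes\mathbb{I})\rho]$.

\begin{corollary}\label{Ctri}
A fully separable tripartite state has $\Delta(\rho_i)\le0$ for every $i$. Every tripartite state satisfies
\begin{equation}
\tn{\mathcal{G}^{\underline{A}BC}}-\sqrt{c_Bc_C}\le\sqrt{\kappa_B\kappa_C}\sum_i\Delta(\rho_i).
\end{equation}
The same statements hold after permuting the parties.
\end{corollary}

\begin{proof}
If $\rho$ is fully separable, each $\rho_i$ is separable. For any $\rho$, (\ref{bichain}) and homogeneity give $\tn{G_i}-\sqrt{c_Bc_C}\tr\rho_i\le\sqrt{\kappa_B\kappa_C}\,\Delta(\rho_i)$. Now sum over $i$.
\end{proof}

For three qubits, Theorem \ref{Tmeasure} below shows that this test succeeds whenever some conditional state is entangled.

\subsection{Entanglement criterion for $N$-partite systems}

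Let $G_{i_1\ldots i_N}=\langle M^{A_1}_{i_1}\otimes\cdots\otimes M^{A_N}_{i_N}\rangle$. Take a nonempty proper subset $S$ of the parties, with complement $\bar S$. Let $G_S$ be the unfolding of $G$ whose rows carry the indices in $S$, and let $g_S,g_{\bar S}$ be its marginals.

We call a real matrix $X$ \emph{admissible} for $S$ if $|X\bigotimes_{j\in S}p(\rho_j)|\le1$ for all local states $\rho_j$. The standard choices are the products $X=\bigotimes_{j\in S}X_{w_j}$ with weights $w_j\ge0$, where
\begin{equation}\label{weights}
X_w\,p(A)=\frac{(w\tr A,\ r(A))}{\sqrt{w^2+1-1/d}} .
\end{equation}
These are the weights of \cite{SSC}. The value $w=0$ gives the correlation tensor of \cite{HJ}, and $w=1/\sqrt d$ gives realignment. The value $w=1/(d\sqrt\kappa)$ gives the normalized probabilities $p/\sqrt c$, up to an isometry.

For $X$ admissible for $S$ and $Y$ admissible for $\bar S$, define the correlation matrix
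\begin{equation}
R_{X,Y}=\begin{pmatrix}1&\vb^T\\ \va&T\end{pmatrix},\qquad\va=Xg_S,\quad\vb=Yg_{\bar S},\quad T=XG_SY^T .
\end{equation}
The unfolding criteria of \cite{HJ,SSC} test $\tn{T}\le1$. The second main result replaces this by the best possible test on the data $(\va,\vb,T)$.

\begin{theorem}\label{TN}
Let $\rho$ be an $N$-partite state, and let $X,Y$ be admissible for $S,\bar S$.

(i) If $\rho$ is fully separable, then
\begin{equation}\label{main}
\Delta(R_{X,Y})\le0.
\end{equation}

(ii) Inequality (\ref{main}) implies $\tn{T}\le1$, $E(R_{X,Y})\le0$, and all the bordered criteria in (\ref{border}).

(iii) Inequality (\ref{main}) holds if and only if $(\va,\vb,T)$ is a convex combination of triples $(x,y,xy^T)$ with $|x|,|y|\le1$.

(iv) Let $\bar S=\{N\}$, and let $\lVert\cdot\rVert$ be a seminorm with $\lVert p(\rho_1)\otimes\cdots\otimes p(\rho_{N-1})\otimes y\rVert\le|y|$ for all states $\rho_j$ and all vectors $y$ in the target space of $Y$. Then there is an admissible $X$, depending on $\rho$, such that
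\[
\Delta(R_{X,Y})\ge\lVert(\mathbb{I}\otimes Y)G\rVert-1 .
\]
\end{theorem}

\begin{proof}
A sum of matrices $xy^T$ with $x,y$ in the cones is cone-positive, and so is any $R$ with $\Delta(R)\le0$. Hence (iii) is Lemma \ref{Lprop}(iv) with $R_{00}=1$. By admissibility, a product state gives a triple $(x,y,xy^T)$ with $|x|,|y|\le1$. Since $R_{X,Y}$ is linear in $\rho$, (i) follows. Part (ii) follows from (\ref{chain}) and (\ref{border}).

For (iv), the Hahn--Banach theorem gives a real linear functional $\varphi$ with $|\varphi|\le\lVert\cdot\rVert$ and $\varphi((\mathbb{I}\otimes Y)G)=\lVert(\mathbb{I}\otimes Y)G\rVert$. Define $X$ by $(Xv)\cdot y=\varphi(v\otimes y)$. The assumption on the seminorm makes $X$ admissible, and $\tr T=\varphi((\mathbb{I}\otimes Y)G)$. By (\ref{chain}), $\Delta(R_{X,Y})\ge\tn{T}-1\ge\tr T-1$.
\end{proof}

Part (iv) covers the projective norm criterion $\lVert(\bigotimes_jX_{w_j})G\rVert_\pi\le1$ of \cite{SSC,JLN}. Here $\lVert\cdot\rVert_\pi$ is the minimum of $\sum_k\prod_j|x_{k,j}|$ over all decompositions of the tensor as $\sum_k\bigotimes_jx_{k,j}$. It also covers the realignment of two parties with the others left untouched \cite{HHH}. In these cases one needs the optimal functional $\varphi$ in order to build $X$.

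For given $X$ and $Y$, the test (\ref{main}) needs no optimization. The matrix $R=R_{X,Y}$ is cone-positive if and only if
\begin{equation}
|\vb|\le1\quad\text{and}\quad R^T\eta R-\lambda\eta\ge0,
\end{equation}
where $\lambda$ is the spectral radius of $R\eta R^T\eta$. These conditions are sufficient, since for $y\in K_n$ they give $(Ry)_0\ge0$ and $[Ry,Ry]\ge\lambda[y,y]\ge0$. They are necessary by Lemmas \ref{Lnormal} and \ref{Lprop}(v) and continuity, since $D^T\eta D-s_0^2\eta={\rm diag}(0,s_0^2-s_1^2,\ldots)$.

With the weights $w_j=1/\sqrt{d_j}$, the map $X$ returns the coordinates of an operator on $S$ in an orthonormal basis. Together with the trace, this is an embedding for the form (\ref{mink}). So $\Delta(R_{X,Y})$ is then the quantity of Theorem \ref{Tbi} for the cut $S|\bar S$, obtained from single-party measurements only. We denote it by $\Delta_S(\rho)$.

\subsection{Lower bounds of entanglement measures}

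For a pure state $|\psi\rangle=\sum_i\sqrt{\lambda_i}|ii\rangle$, put $\mathcal{N}(\psi)=2\sum_{i<j}\sqrt{\lambda_i\lambda_j}$. Its convex roof $\mathcal{N}(\rho)$ is the convex-roof extended negativity \cite{Lee}, without the normalizing factor $1/(d_{\min}-1)$.

\begin{theorem}\label{Tmeasure}
Every bipartite state satisfies
\begin{equation}\label{measure}
E(\rho)\le\Delta(\rho)\le\mathcal{N}(\rho)\le\sqrt{\frac{d_{\min}(d_{\min}-1)}{2}}\;C(\rho),
\end{equation}
and its Schmidt number is at least $\Delta(\rho)+1$. For all pure states and all two-qubit states, $\max\{\Delta(\rho),0\}=\mathcal{N}(\rho)$.
\end{theorem}

\begin{proof}
Put $F^+_{ij}=(\kb{i}{j}+\kb{j}{i})/\sqrt2$ and $F^-_{ij}={\rm i}(\kb{i}{j}-\kb{j}{i})/\sqrt2$. Then
\[
\kb{\psi}{\psi}=\omega+\sum_{i<j}\sqrt{\lambda_i\lambda_j}\,(F^+_{ij}\otimes F^+_{ij}-F^-_{ij}\otimes F^-_{ij}),\qquad\omega=\sum_i\lambda_i\kb{i}{i}\otimes\kb{i}{i}.
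\]
The $F^\pm_{ij}$ are traceless, orthonormal, and orthogonal to all diagonal operators. So Lemma \ref{Lprop}(iii) gives $\Delta(\psi)=\Delta(\omega)+\mathcal{N}(\psi)$. Since $\omega$ is separable, $\Delta(\omega)\le0$. Including the smaller Hilbert space in the larger one, with the Schmidt bases matched, gives embeddings in (\ref{var}). They show $\Delta(\omega)\ge-\sum_i\lambda_i[\kb{i}{i},\kb{i}{i}]=0$. Hence $\Delta(\psi)=\mathcal{N}(\psi)$.

Convexity of $\Delta$ now gives $\Delta\le\mathcal{N}$. It also gives the bound on the Schmidt number, because $\mathcal{N}(\psi)\le k-1$ for Schmidt rank $k$. As in \cite{CAF}, the last inequality of (\ref{measure}) follows from $C(\psi)^2=4\sum_{i<j}\lambda_i\lambda_j$ and the Cauchy--Schwarz inequality. The first one is (\ref{bichain}).

For two qubits, $\mathcal{N}=C$ and $2R(\rho)=(\langle\sigma_\mu\otimes\sigma_\nu\rangle)$. In our normalization, the form of Wootters' formula \cite{Woo} given in \cite{VDD} is $C=\max\{0,-s_0+s_1+s_2\pm s_3\}$, with a sign fixed by $\det R(\rho)$. Thus $C\le\max\{0,\Delta\}\le\mathcal{N}=C$.
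\end{proof}

For three parties, let $C_{\rm GME}$ be the convex roof of the smallest of the three bipartite concurrences. It vanishes exactly on the biseparable states.

\begin{corollary}\label{Cgme}
Every state on $\mathbb{C}^d\otimes\mathbb{C}^d\otimes\mathbb{C}^d$ satisfies
\begin{equation}
\Delta_A(\rho)+\Delta_B(\rho)+\Delta_C(\rho)\le2(d-1)+\sqrt{\frac{d(d-1)}{2}}\;C_{\rm GME}(\rho).
\end{equation}
In particular, $\rho$ is genuinely entangled if the left side exceeds $2(d-1)$.
\end{corollary}

\begin{proof}
For a pure state, apply (\ref{measure}) to the cut with the smallest concurrence, and $\Delta\le d-1$ to the other two. The left side is convex.
\end{proof}

This averaging over cuts is the one used in \cite{XCF1}, where the left side of (\ref{border}) takes the place of each $\Delta$. By (\ref{chain}) and (\ref{border}), Theorem \ref{Tmeasure} and Corollary \ref{Cgme} are at least as strong as the concurrence bounds and the biseparability criterion of \cite{XCF1,XCF2}, for every state and all values of their parameters.

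\section{EXAMPLES}
\label{example}

The first two examples show that the improvement is strict. The third concerns a state that is separable across every bipartition. Decimal values are either quoted or obtained from the displayed formulas.

\begin{example}\label{ex1}\rm
Consider a qubit-qudit state
\begin{equation}\label{null}
\rho=\kb00\otimes A_0+\kb11\otimes A_1+z\,(\kb01\otimes\kb{u}{v}+\kb10\otimes\kb{v}{u}),\qquad z>0.
\end{equation}
Assume that $|u\rangle,|v\rangle$ are orthonormal, that $\langle u|A_k|v\rangle=0$ for $k=0,1$, and that one of $A_0,A_1$ has rank one. By Lemma \ref{Lprop}(iii), the last term contributes $2z$ to $\Delta$. For the first two terms, (\ref{gram}) gives
\[
s_{0,1}^2=[A_0,A_1]\pm\sqrt{[A_0,A_0][A_1,A_1]}.
\]
An operator of rank one has $[A,A]=0$, so $s_0=s_1$. Hence $\Delta(\rho)=2z$.

Example 5 of \cite{WMZC} is the state $\sigma=\frac14\kb{\chi}{\chi}+\frac34\kb{\phi}{\phi}$, with $|\chi\rangle=(|00\rangle+\sqrt3|11\rangle)/2$ and $|\phi\rangle=|0\rangle(\cos\frac{\pi}{32}|1\rangle+\sin\frac{\pi}{32}|2\rangle)$. There, Lemma \ref{Lold2} gives $C(\sigma)\ge0.062429$. This state has the form (\ref{null}) with $z=\sqrt3/16$, so Theorem \ref{Tmeasure} gives
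\[
C(\sigma)\ge\sqrt3/8\approx0.2165 .
\]
This is the exact value, since $C(\sigma)\le C(\chi)/4=\sqrt3/8$.

Now we construct an $N$-qubit state for any $N\ge2$. Let
\begin{eqnarray*}
\omega_k&=&\kb11^{\otimes(k-1)}\otimes\frac{\mathbb{I}}{2}\otimes\kb00^{\otimes(N-k)},\qquad\omega=\frac1N\sum_{k=1}^N\omega_k,\\
\rho_z&=&\omega+z\,\big(\kb01^{\otimes N}+\kb10^{\otimes N}\big),\qquad0<z\le\frac{1}{2N}.
\end{eqnarray*}
All proper marginals of $\rho_z$ are diagonal. For the cut $S=\{1\}$ the state has the form (\ref{null}), with $A_0=\kb00^{\otimes(N-1)}/(2N)$. So $\Delta_{\{1\}}(\rho_z)=2z$, and Theorem \ref{TN} detects $\rho_z$ for every $z>0$.

We show that, for $z\le1/(N2^N)$, the projective norm criterion and the criterion $E\le0$ both fail for all weights. On a qubit, $X_{w_k}$ sends the state with Bloch vector $\vec n$ to $(\alpha_k,\beta_k\vec n)$, where $\alpha_k^2+\beta_k^2=1$. Put $\beta=\prod_k\beta_k$. The term with $z$ contributes $2^{N-1}$ entries of modulus $2z\beta$ to the weighted tensor. Its projective norm, and the trace norm of each of its unfoldings, is therefore at most $2^Nz\beta\le\beta/N$. The product state $\omega_k$ gives a tensor of norm $\alpha_k\le1-\beta_k^2/2$. Since $\sum_k\beta_k^2\ge2\beta_1\beta_2\ge2\beta$,
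\[
\Big\lVert\Big(\bigotimes_kX_{w_k}\Big)G\Big\rVert_\pi\le1-\frac{1}{2N}\sum_k\beta_k^2+\frac{\beta}{N}\le1 .
\]

Next take any cut $S$. Let $x_k,y_k$ be the images of the two factors of $\omega_k$ under the product maps (\ref{weights}). Their means are $\va$ and $\vb$. The mean of $|x_k|^2$ is $1-\delta_S$ with $\delta_S=\frac1N\sum_{k\in S}\beta_k^2$, and similarly for $y_k$. Two applications of the Cauchy--Schwarz inequality give
\begin{eqnarray*}
\tn{\frac1N\sum_k(x_k-\va)(y_k-\vb)^T}&\le&\sqrt{(1-|\va|^2-\delta_S)(1-|\vb|^2-\delta_{\bar S})}\\
&\le&\sqrt{(1-|\va|^2)(1-|\vb|^2)}-\sqrt{\delta_S\delta_{\bar S}} .
\end{eqnarray*}
Since $\sqrt{\delta_S\delta_{\bar S}}\ge\beta/N$, adding the term with $z$ leaves $E(R_{X,Y})\le0$. By (\ref{chain}) and (\ref{border}), the unfolding and bordered criteria fail as well, for all cuts and all weights.
\end{example}

\begin{example}\label{ex2}\rm
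Consider the two-qutrit PPT state from the Pyramid unextendible product basis \cite{UPB}, mixed with white noise,
\[
\rho_q=\frac q4\Big(\mathbb{I}-\sum_{j=0}^4P_j\otimes P_{2j}\Big)+\frac{1-q}{9}\,\mathbb{I},\qquad0<q\le1 .
\]
Here $P_j$ projects onto $(\sqrt{1-\xi}\cos\theta_j,\sqrt{1-\xi}\sin\theta_j,\sqrt\xi)$, with $\theta_j=2\pi j/5$ and $\xi=1/\sqrt5$. Put $\Pi_1={\rm diag}(1,1,0)$ and $\Pi_2={\rm diag}(0,0,1)$. Then
\[
P_j=\frac{1-\xi}{2}\Pi_1+\xi\Pi_2+\sqrt{2\xi(1-\xi)}\,(F_1\cos\theta_j+F_2\sin\theta_j)+\frac{1-\xi}{\sqrt2}(F_3\cos2\theta_j+F_4\sin2\theta_j),
\]
where $F_1=F^+_{02}$, $F_2=F^+_{12}$, $F_3={\rm diag}(1,-1,0)/\sqrt2$ and $F_4=F^+_{01}$. Summing over $j$ gives
\[
\frac{\rho_q}{q}=\sum_{k,l=1}^2L_{kl}\Pi_k\otimes\Pi_l-\frac{\tau}{4}(F_1\otimes F_3-F_2\otimes F_4+F_3\otimes F_1+F_4\otimes F_2),\qquad\tau=\sqrt{2\sqrt5-4},
\]
with
\[
L_{11}=y-\frac{3-\sqrt5}{8},\quad L_{12}=L_{21}=y-\frac{\sqrt5-1}{8},\quad L_{22}=y-\frac14,\quad y=\frac14+\frac{1-q}{9q}.
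\]
We have $\det L=-(7-3\sqrt5)y/8<0$, and the Gram matrix of $\Pi_1,\Pi_2$ is $\Gamma=\left(\begin{smallmatrix}2&2\\2&0\end{smallmatrix}\right)$. By (\ref{gram}), the values $s_0,s_1$ of the first sum are the moduli of the eigenvalues of $L\Gamma$. These eigenvalues have the same sign, so $(s_0-s_1)^2=(\tr L\Gamma)^2-4\det(L\Gamma)$.

We also allow the local filter ${\rm diag}(1,1,\sqrt t)$ on both sides. It multiplies $\Pi_2$ by $t$ and $F_1,F_2$ by $\sqrt t$. For the filtered, unnormalized state $\rho_{q,t}$, Lemma \ref{Lprop}(iii) gives
\begin{equation}\label{pyr}
\frac{\Delta(\rho_{q,t})}{q}=\tau\sqrt t-\sqrt{4L_{11}(L_{11}+4tL_{12}+4t^2L_{22})} .
\end{equation}
The right side increases with $q$. For $t=1$ and $q=0.868$, the last radicand is $0.47208\ldots$, while $\tau^2=0.47213\ldots$. So Theorem \ref{Tbi} detects $\rho_q$ for $q\ge0.868$. The same decomposition gives
\[
E(\rho_q)=\tau q+\frac{7-3\sqrt5}{24}\,q(2+5q)-\frac23,
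\]
which is negative for $q\le0.872$. This agrees with the threshold $0.8721$ in \cite{SSC}. Thus the bound entangled states with $0.868\le q\le0.872$ are detected by $\Delta$, but by none of the bipartite criteria in \cite{JWS,LML,SSC,SS,XCF1,XCF2,ZZZG,WMZC}.

For $t=3/2$ and $q=0.858$, the radicand is $0.7065\ldots$, while $t\tau^2=0.7082\ldots$. With this filter we detect $\rho_q$ for $q\ge0.858$. The threshold reported in \cite{SSC} for the covariance matrix criterion with local filtering is $0.8639$.
\end{example}

\begin{example}\label{ex3}\rm
Consider the three-qubit state
\[
\varrho_q=\frac q4\Big(\mathbb{I}-\sum_{k=1}^4\kb{\phi_k}{\phi_k}\Big)+\frac{1-q}{8}\,\mathbb{I},
\]
where the $|\phi_k\rangle$ are $|0,1,+\rangle$, $|1,+,0\rangle$, $|+,0,1\rangle$ and $|-,-,-\rangle$. It is separable across every bipartition \cite{UPB}. The case $q=1$ was tested in \cite{LC} against the incorrect constant. With $\Sigma_{1}=(\sigma_x+\sigma_z)/\sqrt2$ and $\Sigma_{2}=(\sigma_x-\sigma_z)/\sqrt2$, and omitting tensor signs,
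\[
8\varrho_q=\mathbb{I}-\frac q2(\Sigma_2\Sigma_1\mathbb{I}+\mathbb{I}\Sigma_2\Sigma_1+\Sigma_1\mathbb{I}\Sigma_2)+\frac{q}{2\sqrt2}(\Sigma_1\Sigma_1\Sigma_1+\Sigma_2\Sigma_2\Sigma_2).
\]
Take $S=\{A\}$, and let $X$ return $(\langle\Sigma_1\rangle,\langle\Sigma_2\rangle)$. For product states of $B$ and $C$, denote the same pairs by $u$ and $v$, and let $Y$ return
\[
\tfrac12\,(1-u_2v_1,\ \ v_2-u_1v_1,\ \ u_1-u_2v_2).
\]
This is linear in the joint probabilities of $B$ and $C$. It is admissible by Euler's four-square identity,
\[
(1-u_2v_1)^2+(v_2-u_1v_1)^2+(u_1-u_2v_2)^2+(u_2+v_1+u_1v_2)^2=(1+|u|^2)(1+|v|^2)\le4 .
\]
Reading off the correlations, we obtain
\[
R_{X,Y}=\begin{pmatrix}1&\frac{2+q}{4}&0&0\\0&0&-\ell&0\\0&0&0&-\ell\end{pmatrix},\qquad \ell=\frac{(2+\sqrt2)q}{8},\qquad
\Delta(R_{X,Y})=2\ell-\sqrt{1-\frac{(2+q)^2}{16}} .
\]
The last expression increases with $q$ and vanishes at $q=2\sqrt2-2$. Qian and Zhang \cite{QZ} have shown that this is the exact threshold of full separability for $\varrho_q$. Hence Theorem \ref{TN}, with one fixed pair $X,Y$, detects every entangled state of the family.
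\end{example}

\section{CONCLUSION}
\label{conclu}

We have replaced the trace norm of GSIC correlation matrices by the Lorentz-invariant quantity $\Delta$, which is obtained from one eigenvalue problem. For two parties, $\Delta\le0$ is the strongest criterion that the index of coincidence can give, so no further border or weight can improve it. For $N$ parties, it strictly strengthens the unfolding criteria and their enhanced and bordered versions, and it detects states that the projective norm criterion misses for all weights. It also sharpens the recent measurable bounds on negativity and concurrence.

For $N\ge3$, the optimality in Theorem \ref{TN} is relative to the chosen maps $X$ and $Y$, and an efficient way to choose them remains to be found. We do not claim that $\Delta$ dominates tests that use more than the index of coincidence, such as the PPT criterion. It would be interesting to combine $\Delta$ with the constraint on $\tr\rho^3$, which distinguishes qudit states from the other points of the ball $\mathcal{B}$.

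\end{document}
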